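# Coherent Effective Sample Sizes to Measure the Information Borrowed from Historical Data: Uniqueness and Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective sample size (ESS) of a prior states how many patients the prior is worth. For mixture priors and other nonconjugate priors, published definitions disagree widely. We determine all definitions that meet three requirements: one more patient adds one to the expected ESS, a mixture is worth no more than the average of its components, and a negligible change in a smooth prior has a negligible effect. No functional form is assumed. In every regular one-parameter model, the only nonnegative solution is the Fisher information of the prior relative to a reference prior. The choice of reference is the only freedom, and the expected local-information ratio is unique up to a linear baseline. We also give the complete classification in every dimension. It shows that, when nuisance parameters are present, no such ESS can be computed from the marginal prior of the treatment effect. In one-parameter exponential families, the number of patients saved in estimation increases to the ESS with a flat reference, for every prior. Explicit formulas follow for robust and self-adapting mixture priors.

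## 1. Introduction

Historical data are used in clinical trials so that fewer patients need to be enrolled. Sponsors and regulators therefore need to know how many patients an informative prior contributes. This number, the effective sample size (ESS), is used to size the control arm and to judge whether the prior overwhelms the trial. For a conjugate prior it can be read from the hyperparameters.

The priors used for borrowing are rarely conjugate. The robust meta-analytic predictive (MAP) prior of Schmidli et al. (2014) mixes an informative component with a vague one. The self-adapting mixture (SAM) prior of Yang et al. (2023) lets the trial data choose the mixing weight.

For such priors the answer depends heavily on the definition. Neuenschwander et al. (2020) report the values 26, 38 and 91 for a single three-component MAP prior. Yang et al. (2023) trace the difficulty to two unsettled choices, the reference prior and the measure of information, and leave the measurement of information in mixture priors as an open problem. Neuenschwander et al. (2020) leave open the case of several parameters.

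In this paper, we show that the second choice is forced. We call an ESS *coherent* if it is predictively consistent, convex and stable, and we find all coherent ESS in every regular parametric model. With one parameter, the nonnegative ones are given by a single formula involving a reference prior. With several parameters, we describe the additional freedom exactly. None of the three requirements can be dropped.

Many definitions of the ESS have been proposed. Clarke (1996) matched the prior to a posterior in relative entropy, and Morita et al. (2008) matched curvatures. Wiesenfarth and Calderazzo (2020), Reimherr et al. (2021) and Jones et al. (2022) compared posteriors; Das et al. (2026) give a recent review. The closest work is that of Neuenschwander et al. (2020). They introduced predictive consistency and the expected local-information ratio (ELIR), and showed that the ELIR meets this criterion while several earlier proposals do not. Arena et al. (2026) verified the criterion for multivariate versions under Wishart priors. These papers check particular definitions and do not determine which definitions are possible.

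Axioms for information have also been studied in other fields. The role of convexity goes back to DeGroot (1962). Čencov (1982) characterized the Fisher metric among Riemannian metrics, and Parry et al. (2012) characterized scoring rules that are assumed to depend on finitely many derivatives of a density. Hébert and Woodford (2021) used Fisher information as a cost of information. On finite state spaces, Pomatto et al. (2023) and Bloedel and Zhong (2025) characterized costs that are additive over all independent experiments. We assume additivity only for the one experiment being run, and we derive the dependence on two derivatives.

Section 2 states the requirements and the results. Section 3 examines the role of each requirement, and Section 4 gives an application. Section 5 concludes. The proofs are in the Appendices.

## 2. Methods

### 2.1 Effective sample size

Let $y$ be the data from one patient, taking values in a Polish space. Its law $P_\theta$ has density $p_y(\theta)>0$ with respect to a $\sigma$-finite measure $\nu$. The parameter ranges over an open set $\Theta\subset\mathbb R^d$, which is an interval if $d=1$. Patients are independent given $\theta$. We assume that $p_y$ is infinitely differentiable and write
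$$S_y=\nabla\log p_y,\qquad H_y=-\nabla^2\log p_y,\qquad I(\theta)=E_\theta(S_yS_y^\top).$$

The model is *regular* if it is identifiable, $I(\theta)$ is positive definite, and for all compact $K\subset\Theta$ and all $k,r\ge1$,
$$\int \zeta_{K,k}(y)^r\,\sup_K p_y\;\nu(dy)<\infty,\qquad \zeta_{K,k}(y)=1+\max_{1\le|j|\le k}\sup_K|\partial^j\log p_y|.$$
Then $E_\theta S_y=0$, $E_\theta H_y=I(\theta)$, and $I$ is smooth. Examples include the usual exponential families, censored exponential survival times, Student location models, and logistic regression with bounded covariates. All models below are regular.

Let $\mathcal P$ be the set of infinitely differentiable prior densities with compact support in $\Theta$, and let $\|\cdot\|_k$ be the $C^k$ norm. A map $N:\mathcal P\to\mathbb R$ is a **coherent ESS** if it has the following properties.

**(A1) Predictive consistency.** If $y$ is drawn from the prior predictive distribution, then $E\,N\{\pi(\cdot\mid y)\}=N(\pi)+1$.

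**(A2) Convexity.** For $0\le w\le1$, $N\{w\pi_1+(1-w)\pi_0\}\le wN(\pi_1)+(1-w)N(\pi_0)$.

**(A3) Stability.** For each compact $K$ there are $C$, $k$ and $\alpha\in(0,1)$ such that, for priors supported in $K$,
$$|N(\pi)-N(\tilde\pi)|\le C(\|\pi\|_k+\|\tilde\pi\|_k)^k\,\|\pi-\tilde\pi\|_{L^1}^\alpha .$$

Property (A1) is the criterion of Neuenschwander et al. (2020). Property (A2) says that being unsure which component applies cannot create information. Property (A3) is relevant because MAP priors are known only through numerical approximations. It allows any degree of smoothness $k$ and any exponent $\alpha$.

### 2.2 Coherent effective sample sizes

Let $\mathbb S$ be the space of symmetric $d\times d$ matrices, with the positive semidefinite order $\succeq$. A *baseline* is a linear map $\pi\mapsto\langle h,\pi\rangle$, where $h$ is a Schwartz distribution on $\Theta$. The prior mean of a fixed continuous function is an example.

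**Theorem 1.** *A map $N$ is a coherent ESS if and only if*
$$N(\pi)=\langle h,\pi\rangle+E_\pi\big[\Phi_\theta\{\nabla\log\pi(\theta),\,-\nabla^2\log\pi(\theta)\}\big], \tag{1}$$
*where $h$ is a baseline, and the functions $\Phi_\theta:\mathbb R^d\times\mathbb S\to\mathbb R$ and some matrices $A_\theta\succeq0$ are Borel in $\theta$ and satisfy, for almost every $\theta$:*

*(i) $\Phi_\theta(a,M)$ is convex, is nondecreasing in $M$, and is at least $\operatorname{tr}(A_\theta M)$, with equality at $(0,0)$;*

*(ii) $\operatorname{tr}\{A_\theta I(\theta)\}=1$ and, for all $(a,M)$ and almost every $y$,*
$$\Phi_\theta(a+S_y,M+H_y)=\Phi_\theta(a,M)+\operatorname{tr}(A_\theta H_y).$$

With one parameter, these conditions leave only $\Phi_\theta(a,M)=M/I(\theta)$.

**Theorem 2.** *Let $d=1$.*

*(a) A map $N$ is coherent if and only if it differs by a baseline from*
$$\mathrm{ELIR}(\pi)=E_\pi\{-(\log\pi)''(\theta)/I(\theta)\}.$$

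*(b) A map $N$ is coherent and nonnegative if and only if*
$$N(\pi)=\int\frac1{I(\theta)}\left\{\frac{d}{d\theta}\log\frac{\pi(\theta)}{\pi_{\rm ref}(\theta)}\right\}^2\pi(\theta)\,d\theta \tag{2}$$
*for a positive, possibly improper, density $\pi_{\rm ref}$ whose logarithm has a locally square-integrable weak derivative.*

The requirements do not mention a reference prior; its existence is part of the conclusion. Formula (2) is invariant under reparametrization. The known dependence of the ELIR on the parametrization only changes the baseline.

**Corollary 1.** *Let $d\ge2$.*

*(a) In a full exponential family with its natural parameter, the permitted $\Phi_\theta$ are exactly the convex nondecreasing functions of $M$ alone with $\Phi_\theta(0)=0$ and $\Phi_\theta\{M+tI(\theta)\}=\Phi_\theta(M)+t$ for all real $t$.*

*(b) If the support of $(S_y,H_y)$ spans $\mathbb R^d\times\mathbb S$ for almost every $\theta$, then $\Phi_\theta(a,M)=\operatorname{tr}(A_\theta M)$.*

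*(c) No coherent ESS depends on the prior only through the distribution of a smooth nonconstant scalar function $\psi(\theta)$.*

In (a), both the mean eigenvalue and the largest eigenvalue of $I^{-1}M$ are permitted. Part (b) covers logistic regression when no nonzero quadratic form vanishes on the support of the covariate vector. Part (c) shows that a coherent ESS for a treatment effect $\psi$ must use the joint prior. If $\nabla\psi$ never vanishes, one such ESS is given by $\Phi_\theta=\operatorname{tr}(A_\theta M)$ with
$$A_\theta=\frac{I^{-1}\nabla\psi\,\nabla\psi^\top I^{-1}}{\nabla\psi^\top I^{-1}\nabla\psi}.$$

#### 2.2.1 Examples with binary and normal endpoints

Consider a one-parameter natural exponential family with mean $\theta$ and variance $V(\theta)=1/I(\theta)$. With a flat reference, (2) becomes
$$J(\pi)=\int V(\theta)\,\frac{\pi'(\theta)^2}{\pi(\theta)}\,d\theta .$$

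Beta and normal mixtures do not have compact support, but an ESS that is continuous under truncation is determined on them by its values on $\mathcal P$. Let $\eta$ be the natural parameter and $\chi$ a smooth cutoff equal to one near zero. For a bounded smooth density with $J(\pi)<\infty$, the ESS of the normalized truncation $\chi(\eta/R)^2\pi$ tends to $J(\pi)$. Indeed, $J(\pi)=4\int(d\sqrt\pi/d\eta)^2d\eta$, and the term from differentiating the cutoff has squared $L^2$ norm $O(1/R)$.

For $\pi=w\pi_1+(1-w)\pi_0$, put $\omega(\theta)=w\pi_1(\theta)/\pi(\theta)$. Since $(\log\pi)'=\omega(\log\pi_1)'+(1-\omega)(\log\pi_0)'$, expanding the square gives
$$J(\pi)=wJ(\pi_1)+(1-w)J(\pi_0)-E_\pi\big[\omega(1-\omega)V\{(\log\pi_1-\log\pi_0)'\}^2\big]. \tag{3}$$

For a binary endpoint, $J\{Beta(a,b)\}=a+b-2$ when $a,b\ge1$. Let $\pi_0$ be uniform and let $\pi_1=Beta(1+x_h,1+n_h-x_h)$ summarize $x_h$ responses among $n_h$ historical patients. Then $J(\pi_1)=n_h$. After trial data $D$ on $n$ patients, let $w^*$ be the posterior weight of the informative component. The likelihood cancels from $\omega$, so (3) gives the number of borrowed patients as
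$$J\{\pi(\cdot\mid D)\}-n=w^*n_h-E\left[\omega(1-\omega)\frac{(x_h-n_h\theta)^2}{\theta(1-\theta)}\;\middle|\;D\right]. \tag{4}$$
This quantity depends on the trial data and requires one univariate integral. For a fixed weight, its predictive mean is $J(\pi)$. For a SAM prior, (4) holds with the realized value of $w$.

For a normal endpoint with known variance $\sigma^2$, let $\pi_1$ and $\pi_0$ be normal with mean $\bar y_h$ and variances $\sigma^2/n_h$ and $\sigma^2$. Then
$$J(\pi)=wn_h+(1-w)-(n_h-1)^2\,E_\pi\{\omega(1-\omega)(\theta-\bar y_h)^2\}/\sigma^2 .$$

#### 2.2.2 Statistical properties

The ESS singled out above counts patients saved. Consider a regular natural exponential family with mean $\theta\in\mathbb R^d$ and covariance $V(\theta)$. Measure the loss of an estimate by
$$(\hat\theta-\theta)^\top W(\theta)(\hat\theta-\theta),$$
where $W$ is smooth and positive definite with $\operatorname{tr}(WV)=1$. When $d=1$, this means $W=1/V$.

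The sample mean has risk exactly $1/n$. Let $r_n$ be the Bayes risk under $\pi$. An analysis by the sample mean needs $1/r_n$ patients to match it, so the number of patients saved is
$$m_n(\pi)=1/r_n-n .$$

**Theorem 3.** *The saving $m_n(\pi)$ is nondecreasing in $n$.*

*(a) For $\pi\in\mathcal P$, its limit is a coherent ESS with $\Phi_\theta(a,M)=\operatorname{tr}(VWVM)$.*

*(b) If $d=1$, its limit is $J(\pi)$ for every prior probability measure on the mean space. Here $J(\pi)=\infty$ unless $\pi$ has a locally absolutely continuous density.*

Thus a smooth positive definite $A_\theta$ in Theorem 1 corresponds to a choice of loss. Because $r_n$ is an infimum over all estimators, $J(\pi)$ also bounds the saving, averaged under $\pi$, of every dynamic borrowing rule at every sample size. The proof uses classical tools: the van Trees inequality (Gill and Levit, 1995), second-order perturbation of the sample mean (Levit, 1980), and the variational formula for Fisher information (Huber, 1981).

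## 3. Sensitivity to the requirements

Each requirement is needed, even for a normal endpoint with unit variance.

**Without (A1).** The variance ratio $1/\operatorname{Var}_\pi(\theta)$ is convex. It is stable because $\operatorname{Var}_\pi(\theta)\ge1/(12\|\pi\|_0^2)$. It is not predictively consistent (Neuenschwander et al., 2020).

**Without (A2).** Consider $J(\pi)+E_\pi\min\{1,|(\log\pi)'''|\}$. Normal likelihoods leave $(\log\pi)'''$ unchanged, so (A1) holds. Stability follows by separating small and large values of $\pi$, as in Appendix A.7. If the added term were a baseline, $h$ would be a bounded function. Fact (U) of Appendix A.1 would then force $h=\min\{1,|(\log\pi)'''|\}$ almost everywhere on $\{\pi>0\}$ for every $\pi$, which is impossible.

**Without (A3).** Add to $J(\pi)$ the reciprocal of the Lebesgue measure of the support of $\pi$. Updating preserves the support and mixing enlarges it, so (A1) and (A2) hold. The added term is not linear.

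All three formulas give the usual answer for normal priors. Agreement with the conjugate count therefore cannot replace any of the requirements.

## 4. Application

Yang et al. (2023) study an ankylosing spondylitis trial with 35 controls and the MAP prior
$$\pi_1=0.63\,Beta(42.5,77.2)+0.37\,Beta(7.2,12.4).$$
Its components are worth 117.7 and 17.6 patients, so $J(\pi_1)\le80.7$ by convexity.

Minimizing the prior expected loss gives
$$r_0=\big[1/E(\theta^{-1})+1/E\{(1-\theta)^{-1}\}\big]^{-1}-1\approx0.02638,$$
so $m_{35}\ge m_0\ge37.9$. The Bayes risk is concave in the prior and equals $1/(n+a+b-2)$ under $Beta(a,b)$. Hence $r_{35}\ge0.63/152.7+0.37/52.6$, and the MAP prior saves between 37.9 and 54.7 patients.

The same upper bounds for the robust prior $w\pi_1+(1-w)Beta(1,1)$ are as follows.

| Weight $w$ | ESS at most | Saving with 35 controls at most |
|---|---|---|
| 1 | 80.7 | 54.7 |
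| 0.9 | 72.6 | 42.6 |
| 0.5 | 40.4 | 15.4 |

If the prior with $w=0.5$ describes the uncertainty about the new control rate, no rule for choosing the weight from the data saves more than 15.4 patients under this loss.

## 5. Conclusion

Predictive consistency, convexity and stability determine how the information in a prior must be measured. With one parameter, a protocol need only name its reference prior, and formulas (2)–(4) then give the ESS before and after the trial. With several parameters, Theorem 1 lists every coherent choice, and the joint prior must be used.

The classification concerns measures that are functions of a prior or posterior distribution. Diagnostics that also depend on an assumed true parameter value answer a different question. The ESS is a large-trial limit, and Section 4 shows that the saving in a small trial can be much lower. It also gives no guarantee on the type I error under prior-data conflict. Nonregular and infinite-dimensional models remain open.

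## Appendix A. Proof of Theorem 1

### A.1 Preliminaries

The letter $C$ denotes constants that may change from line to line. We delete a null set of $y$ so that each $p_y$ lies in the support of the image of $\nu$ in the separable space $C^\infty(\Theta)$. An identity that is continuous in the $p_y$ and holds almost everywhere then holds everywhere.

A *likelihood* is a product $L=p_{y_1}\cdots p_{y_n}$ with $n\ge0$. We use the following fact.

**(U)** *A compactly supported finite signed measure $\gamma$ with $\int L\,d\gamma=0$ for all likelihoods is zero.*

Indeed, $\gamma$ annihilates the algebra generated by the continuous functions $\theta\mapsto P_\theta(B)$. These separate points, so the Stone–Weierstrass theorem applies.

Let $\mathcal C$ be the cone of nonnegative functions in $C_c^\infty(\Theta)$. Extend $N$ to $\mathcal C$ by $N(t\pi)=tN(\pi)$. Then (A2) is subadditivity, and (A1) reads
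$$\int N(p_y\mu)\,\nu(dy)=N(\mu)+\int\mu . \tag{5}$$
Property (A3) is equivalent to having, on each compact set and for some $C,k,\alpha$,
$$|N(\mu)-N(\tilde\mu)|\le C(\|\mu\|_k+\|\tilde\mu\|_k)^{1-\alpha}\|\mu-\tilde\mu\|_k^\alpha . \tag{6}$$

To see this, use the Gagliardo–Nirenberg inequality $\|f\|_j\le C\|f\|_{L^1}^{1-s}\|f\|_k^s$, where $s=(j+d)/(k+d)$. It gives (A3) from (6) directly. Conversely, after increasing $k$, it lets us replace the exponent $k$ in (A3) by $1-\alpha$. In particular $|N(\pi)|\le C\|\pi\|_k^{1-\alpha}$.

Write $\mu=t\pi$ and $\tilde\mu=\tilde t\tilde\pi$ with $t\ge\tilde t$, and let $\delta=\|\mu-\tilde\mu\|_{L^1}$. If $\delta\ge t/2$, bounding the two terms separately gives (6). Otherwise $\tilde t\ge t/2$ and $\|\pi-\tilde\pi\|_{L^1}\le2\delta/t$. Then (6) follows from
$$|N(\mu)-N(\tilde\mu)|\le\tilde t\,|N(\pi)-N(\tilde\pi)|+\delta|N(\pi)|.$$

Sections A.2–A.6 assume that $N$ is coherent.

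### A.2 The loss from mixing is a measure on the parameter space

Put $\Delta(\mu_1,\mu_2)=N(\mu_1)+N(\mu_2)-N(\mu_1+\mu_2)\ge0$.

**Lemma 1.** *For $\mu_1,\mu_2\in\mathcal C$ there is a finite measure $\gamma\ge0$, supported in $\operatorname{supp}\mu_1\cap\operatorname{supp}\mu_2$, such that $\Delta(L\mu_1,L\mu_2)=\int L\,d\gamma$ for every likelihood $L$.*

*Proof.* The measures $\Gamma_n=\Delta(L\mu_1,L\mu_2)\,\nu(dy_1)\cdots\nu(dy_n)$ are symmetric. They are consistent by (5), since the mass terms cancel. By de Finetti's theorem, $\Gamma_n=\int Q^n\,\tilde\gamma(dQ)$ for a finite measure $\tilde\gamma$ on the space of probability laws with its weak topology.

The bound $\sup|f|\le\int|\partial_1\cdots\partial_df|$ for compactly supported $f$ gives
$$\|L\mu_i\|_k\le C\Big\{\sum_{l=1}^n\zeta_{K,k+d}(y_l)\Big\}^{k+d}\int_{\operatorname{supp}\mu_i}L\,d\theta ,$$
where $K$ contains both supports. By (6),
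$$\Delta(L\mu_1,L\mu_2)\le C(\|L\mu_1\|_k+\|L\mu_2\|_k)^{1-\alpha}\|L\mu_i\|_k^\alpha\qquad(i=1,2).$$
The Hölder and Cauchy–Schwarz inequalities now give, for every event $B$,
$$\Gamma_n(B)\le Cn^{k+d}\sup_{\theta\in\operatorname{supp}\mu_i}P_\theta^n(B)^{\alpha/2}. \tag{7}$$

Let $Q_0$ lie outside the compact set $\{P_\theta:\theta\in\operatorname{supp}\mu_i\}$. There are a finite vector $f$ of bounded continuous functions and $\varepsilon>0$ with $|P_\theta f-Q_0f|>3\varepsilon$ on that set. Let $B_n$ be the event that the sample mean of $f$ is within $2\varepsilon$ of $Q_0f$.

By (7) and Hoeffding's inequality, $\Gamma_n(B_n)\to0$. By the law of large numbers and Fatou's lemma,
$$\liminf\Gamma_n(B_n)\ge\tilde\gamma\{Q:|Qf-Q_0f|<\varepsilon\}.$$
So $Q_0$ is outside the support of $\tilde\gamma$. By identifiability, $\tilde\gamma$ is the image of a measure $\gamma$ on the intersection of the two supports. Comparing densities proves the lemma. ∎

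### A.3 A local convex functional

A *relation* is an identity $\sum c_i\mu_i=0$ with finitely many $\mu_i\in\mathcal C$ and real $c_i$. Group the positive and negative coefficients and apply Lemma 1 repeatedly. This gives a signed measure, written $\sum c_i[\mu_i]$, whose integral against each likelihood $L$ is $\sum c_iN(L\mu_i)$. By (U), it is unique and linear in the relation. It vanishes for a relation among multiples of one function, and
$$\sum c_i[p_y\mu_i]=p_y\sum c_i[\mu_i]. \tag{8}$$

This measure is local: on an open set it depends only on the restrictions of the $\mu_i$ to that set. To check this, let $0\le\chi\le1$ be a smooth cutoff equal to one near a point. By the support statement of Lemma 1, the measures
$$[\mu_i]-[\chi\mu_i]-[(1-\chi)\mu_i]\quad\text{and}\quad\sum c_i[(1-\chi)\mu_i]$$
vanish near that point. There $\sum c_i[\mu_i]=\sum c_i[\chi\mu_i]$. Using cutoffs, we can therefore also define the measure for relations among smooth nonnegative functions without compact support.

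Let $\mathcal V=\mathbb R+C_c^\infty(\Theta)$, and let $\mathcal V_+$ consist of its strictly positive elements. Relations in $\mathcal V_+$ have compactly supported finite measures.

**Lemma 2.** *There is a local sublinear map $G$ from $\mathcal V_+$ to the finite nonnegative measures such that $G(1)=0$ and $\sum c_iG(\mu_i)=\sum c_i[\mu_i]$ for every relation. For each relatively compact open $U\subset\Theta$, there are $C$ and $k\ge2$ with $G(\mu)(U)\le C\|\mu\|_k$.*

*Proof.* Choose an algebraic basis $\{e_l\}\subset\mathcal V_+$ of $\mathcal V$. For $\mu=\sum c_le_l\in\mathcal V_+$, put $\tilde G(\mu)=[\mu]-\sum c_l[e_l]$. This map reproduces the measures of all relations, so it is sublinear by Lemma 1.

Finite signed measures form a Dedekind complete vector lattice. Hence the directional derivative
$$f\mapsto\inf_{t>0\text{ small}}\{\tilde G(1+tf)-\tilde G(1)\}/t$$
exists and is sublinear on $\mathcal V$. The Hahn–Banach–Kantorovich theorem says that a sublinear map into such a lattice dominates a linear map (Aliprantis and Burkinshaw, 2006, Chapter 1). Subtract that linear map from $\tilde G$ to obtain $G$. Then $G\ge0$ and $G(1)=0$.

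For a constant $t>\sup\mu$,
$$0\le G(\mu)\le G(\mu)+G(t-\mu)=[\mu]+[t-\mu]-[t].$$
Taking $t=2\sup\mu$, inserting a cutoff and using (6) gives the stated bound. The display also shows that $G(\mu)$ vanishes on open sets where $\mu$ is constant.

Finally, let $\mu,\mu+f\in\mathcal V_+$ with $f=0$ on an open set. For large $t$, the measure $[\mu+f]-[\mu]-[t+f]+[t]$ vanishes there. So $G(\mu+f)-G(\mu)=G(t+f)=0$ there, which is locality. ∎

### A.4 Integral representation

Fix $U$ and $k$ as in Lemma 2. For a polynomial $q$, locality defines $G(q)$ on $\{q>0\}$. Let $\mathfrak m$ be a finite measure on $U$ that dominates Lebesgue measure and every $G(q)$ with $q$ of degree at most $k$ and with rational coefficients.

For $\mathfrak m$-almost every $\theta$, the densities $g_\theta(q)=dG(q)/d\mathfrak m$ are sublinear over the rationals on the half-space $\{q:q(\theta)>0\}$. They are therefore locally Lipschitz and extend to a sublinear function on the whole half-space. Let $T_\theta\mu$ be the Taylor polynomial of $\mu$ of degree $k$ at $\theta$. We claim that
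$$G(\mu)=g_\theta(T_\theta\mu)\,\mathfrak m(d\theta)\quad\text{on }U,\qquad\mu\in\mathcal V_+. \tag{9}$$

If $0<t\le1$ and $\mu\pm f\in\mathcal V_+$, convexity and nonnegativity give
$$-tG(\mu-f)\le G(\mu+tf)-G(\mu)\le tG(\mu+f).$$
With Lemma 2, this yields $|G(\mu+f)-G(\mu)|(U)\le C_\mu\|f\|_k$ for small $f$.

Fix $\delta>0$ and put $\mathfrak m'=\mathfrak m+G(\mu)$. Cover $U$ by grid cubes $Q_i$ of side $s$, and let $Q_i^\circ$ be the concentric open cubes of relative volume $1-\delta$. By averaging over translations, choose the grid so that
$$\mathfrak m'\Big(U\setminus\bigcup Q_i^\circ\Big)\le\delta\,\mathfrak m'(U).$$

Choose rational $q_i$ with $|\partial^j(q_i-\mu)|\le Cs^{k+1-|j|}$ on $Q_i$ for $|j|\le k$. Let $\chi_i$ be rescaled copies of one cutoff, supported in $Q_i$ and equal to one on $Q_i^\circ$. Then $f=\sum\chi_i(q_i-\mu)$ has $\|f\|_k=O(s)$, and $G(\mu+f)=g_\theta(q_i)\mathfrak m$ on $Q_i^\circ\cap U$.

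As $s\to0$, the polynomial attached to the cube containing $\theta$ tends to $T_\theta\mu$. Hence the $\mathfrak m'$-densities of the two sides of (9) differ on a set of measure at most $\delta\,\mathfrak m'(U)$. Since $\delta$ is arbitrary, (9) follows.

We now recover $N$. Let $\rho\in\mathcal C$ equal one on $U$, and fix a likelihood $L$. For $f\in C_c^\infty(U)$ with $f>-1$, put
$$\Lambda_L(f)=N\{L(\rho+f)\}-N(L\rho)-\int L\,dG(1+f).$$
By Lemma 2 and locality, $\Lambda_L$ is affine. It vanishes at zero and is bounded on a $C^k$ ball. It therefore extends to a linear functional that is continuous in $\|\cdot\|_k$.

Let $\mu\in\mathcal C$ be supported in $U$. By sublinearity and $G(1)=0$, the measures $G(\mu+\varepsilon)$ increase as $\varepsilon\downarrow0$. Call the limit $G_0(\mu)$. It is supported in $\operatorname{supp}\mu$ and is given by the right side of (9) on $\{\mu>0\}$. Take $f=\mu/\varepsilon$, multiply by $\varepsilon$ and let $\varepsilon\to0$ to get
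$$N(L\mu)=\Lambda_L(\mu)+\int L\,dG_0(\mu). \tag{10}$$
The integral $\int p_y\mu\,\nu(dy)=\mu$ converges in $C^k$. Thus (5), (10) and (U) give
$$\int G_0(p_y\mu)\,\nu(dy)=G_0(\mu)+\mu\,d\theta . \tag{11}$$

Let $\mathcal J$ be the affine space of polynomials in $z\in\mathbb R^d$ with degree at most $k$ and constant term one. Products in $\mathcal J$ are truncated at degree $k$. Center the variable at $\theta$, write $g$ for the restriction of $g_\theta$ to $\mathcal J$, and put $\ell_y=T_\theta p_y/p_y(\theta)$. The function $g$ is convex and nonnegative, and $g(1)=0$.

Apply (8) and (11) to rational polynomials multiplied by countably many cutoffs. By Fubini's theorem and continuity, for $\mathfrak m$-almost every $\theta$,
$$\lambda_y(q):=g(\ell_yq)-g(q)\ \text{ is affine in }q,\qquad E_\theta\lambda_y(q)=c, \tag{12}$$
where $c$ is the density at $\theta$ of Lebesgue measure with respect to $\mathfrak m$. The second identity holds first for a dense set of $q\in\mathcal J$, and then for all $q$ because $\lambda_y$ is affine.

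### A.5 Only two derivatives matter

Fix such a $\theta$. Iterating (12) gives $E_\theta\,g(\ell_{y_1}\cdots\ell_{y_n})=cn$. Let $\sigma_n$ denote the substitution $z\mapsto z/\sqrt n$. By the central limit theorem and the law of large numbers, $\sigma_n(\ell_{y_1}\cdots\ell_{y_n})$ converges in law to the truncation $Z$ of
$$\exp\{\xi^\top z-z^\top I(\theta)z/2\},$$
where $\xi$ is normal with mean zero and covariance $I(\theta)$.

The coefficient of $z^j$ in $Z$ is $\xi^j/j!$ plus terms of lower degree in $\xi$. Hence $Z$ is not confined to a hyperplane of $\mathcal J$. Since $EZ=1$, the point $1$ is interior to the convex hull of the support of $Z$.

We can therefore choose finitely many open balls, each of positive probability under $Z$, with the following property. The convex hull of any selection of one point from each ball contains $\{q:|q-1|\le\varepsilon\}$, for a fixed $\varepsilon>0$. For large $n$, Markov's inequality shows that each ball contains a point $q$ with $g(\sigma_n^{-1}q)\le Ccn$. By convexity,
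$$0\le g(\sigma_n^{-1}q)\le Ccn\qquad\text{whenever }|q-1|\le\varepsilon .$$

If $c=0$, this forces $g=0$. We may therefore replace $\mathfrak m$ by Lebesgue measure and take $c=1$.

For a monomial $v$ of degree $r$, we obtain $g(1\pm\varepsilon n^{r/2}v)\le Cn$. The recession function $g^\infty(v)=\lim_{t\to\infty}g(q+tv)/t$ does not depend on $q$ and bounds $g(q+v)-g(q)$ from above (Rockafellar, 1970, Theorem 8.5). It vanishes at $\pm v$ when $r\ge3$ and is finite when $r=2$.

Thus $g(q)=g(a,B)$ depends only on the gradient $a$ and Hessian $B$ of $q$ at zero, and is Lipschitz in $B$. The functions obtained from different sets $U$ agree almost everywhere, so $g_\theta$ is defined on $\Theta$.

Multiplication by $\ell_y$ acts as
$$(a,B)\mapsto(a+S_y,\;B+aS_y^\top+S_ya^\top+S_yS_y^\top-H_y).$$
Both terms of $\lambda_y$ have the same finite slope at infinity along each direction of $B$. Hence the affine function $\lambda_y$ depends only on $a$.

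### A.6 Identification of the integrand

**Lemma 3.** *For almost every $\theta$, the scores $S_y(\theta)$ generate a dense subgroup of $\mathbb R^d$.*

*Proof.* Work in a neighborhood on which some $S_{y_1},\dots,S_{y_d}$ form a basis. If the subgroup is not dense, some $\xi\ne0$ has $\xi^\top S_y\in\mathbb Z$ for all $y$. The integers $\xi^\top S_{y_i}$ determine $\xi$, so $\xi$ is the value of one of countably many smooth nonvanishing functions $\xi(\theta)$.

Fix one of these functions. Suppose that the closed set on which $\xi(\theta)^\top S_y(\theta)\in\mathbb Z$ for all $y$ has positive measure. At a density point of that set, each function $\xi^\top S_y$ has zero gradient:
$$(\nabla\xi)^\top S_y-H_y\xi=0 .$$
Taking expectations gives $I\xi=0$, a contradiction. ∎

Fix $\theta$ at which Lemma 3 and Section A.5 apply. For $\Omega\in\mathbb S$, put
$$\kappa_\Omega(a)=\inf_B\{g(a,B)+\operatorname{tr}(\Omega B)\}.$$
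This function is convex, so it is either finite everywhere or identically $-\infty$. Let $\mathcal O$ be the set of $\Omega$ for which it is finite. Then $0\in\mathcal O$, and convex duality gives
$$g(a,B)=\sup_{\Omega\in\mathcal O}\{\kappa_\Omega(a)-\operatorname{tr}(\Omega B)\}.$$
Translating $B$ in the infimum gives
$$\kappa_\Omega(a+S_y)-\kappa_\Omega(a)=\lambda_y(a)+2a^\top\Omega S_y+S_y^\top\Omega S_y-\operatorname{tr}(\Omega H_y). \tag{13}$$

The vectors $s$ for which $\kappa_\Omega(\cdot+s)-\kappa_\Omega$ is affine form a closed subgroup. By Lemma 3 it is $\mathbb R^d$. All third differences of the continuous function $\kappa_\Omega$ therefore vanish, and
$$\kappa_\Omega(a)=a^\top A_\Omega a+\beta_\Omega^\top a+c_\Omega,\qquad A_\Omega\succeq0 .$$

Since $\kappa_0\ge0=\kappa_0(0)$, we have $\kappa_0(a)=a^\top Aa$, where $A=A_0$. Taking expectations in (13) at $\Omega=0$ gives $\operatorname{tr}(AI)=1$. Subtract the case $\Omega=0$ from (13) and compare coefficients. Because the scores span $\mathbb R^d$,
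$$A_\Omega=A+\Omega,\qquad\beta_\Omega^\top S_y+\operatorname{tr}(\Omega H_y)=0 .$$

Define
$$\Phi_\theta(a,M)=\sup_{\Omega\in\mathcal O}\{\operatorname{tr}(A_\Omega M)+\beta_\Omega^\top a+c_\Omega\}.$$
Then $g(a,B)=\Phi_\theta(a,aa^\top-B)+\operatorname{tr}(AB)$. In particular $\Phi_\theta$ is finite, and the preceding identities give (i) and (ii) with $A_\theta=A$. Both $A_\theta$ and $\Phi_\theta$ are Borel because $g_\theta$ is. Also $A_\theta$ is locally bounded, since $A_\theta\succeq0$ and $\operatorname{tr}(A_\theta I)=1$.

The first two derivatives of $\mu\in\mathcal C$ vanish at almost every zero of $\mu$. So $G_0(\mu)$ puts no mass on $\{\mu=0\}$. Equation (10) with $L=1$ now gives (1), with
$$\langle h,\mu\rangle=\Lambda_1(\mu)+\int\operatorname{tr}(A_\theta\nabla^2\mu)\,d\theta .$$
These functionals agree for nested sets $U$, because nonnegative functions span $C_c^\infty(U)$. They define a distribution on $\Theta$.

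### A.7 Sufficiency

A baseline is linear, satisfies (6), and is preserved on average by updating. We may therefore take $h=0$.

Let $(\beta,\tilde A)$ be any subgradient of $\Phi_\theta$. Monotonicity gives $\tilde A\succeq0$. Applying (ii) in both directions gives
$$\beta^\top S_y+\operatorname{tr}(\tilde AH_y)=\operatorname{tr}(A_\theta H_y).$$
Hence $\operatorname{tr}(\tilde AI)=1$ and $I\beta=E_\theta[S_y\operatorname{tr}\{(A_\theta-\tilde A)H_y\}]$. So $\Phi_\theta$ is Lipschitz, locally uniformly in $\theta$.

Where $\mu>0$, the integrand $F(\mu)=\mu\,\Phi_\theta(\nabla\log\mu,-\nabla^2\log\mu)$ is a supremum of sublinear expressions
$$\nabla\mu^\top\tilde A\nabla\mu/\mu-\operatorname{tr}(\tilde A\nabla^2\mu)+\beta^\top\nabla\mu+c\mu .$$
Derivatives vanish at almost every zero of $\mu$, so (A2) holds. The estimate below shows that $F(\mu)$ is integrable, and then (ii) and Fubini's theorem give (5).

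We claim that, for $\|\mu\|_3\le1$, support in a fixed compact set, and $0<\varepsilon\le3$,
$$\int_{0<\mu<\varepsilon}|F(\mu)|\le C\int_{0<\mu<\varepsilon}\big(|\nabla\mu|^2/\mu+|\nabla^2\mu|+|\nabla\mu|\big)\le C\varepsilon^{1/5}. \tag{14}$$

It suffices to treat the restriction $f$ of $\mu$ to lines parallel to a coordinate vector or to a sum of two. Nonnegativity and Taylor's theorem give $|f'|\le f/t+|f''|t/2+Ct^2$ for all $t>0$. Optimizing in $t$ gives
$$f'^2/f\le C(|f''|+f^{1/3}).$$

Divide the line segment into $O(1/s)$ intervals, on each of which either $|f''|\le2s$ throughout or $|f''|\ge s$ throughout. On an interval of the second kind, $\{f<\varepsilon\}$ has length $O(\sqrt{\varepsilon/s})$. Therefore
$$\int_{f<\varepsilon}|f''|\le C(s+\varepsilon^{1/2}s^{-3/2}),$$
and $s=\varepsilon^{1/5}$ proves (14).

Finally, let $\|\mu\|_3+\|\tilde\mu\|_3=1$ and $\delta=\|\mu-\tilde\mu\|_3$. Where $\mu\ge2\delta^{1/4}$, the Lipschitz property gives $|F(\mu)-F(\tilde\mu)|\le C\delta^{1/4}$. Elsewhere both functions are below $3\delta^{1/4}$, and (14) applies. This proves (6) with $\alpha=1/20$. ∎

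## Appendix B. Proofs of Theorem 2 and Corollary 1

The convex function $\Phi_\theta(a,M)-\operatorname{tr}(A_\theta M)$ is invariant under translation by each $(S_y,H_y)$. It is therefore constant along their linear span, which contains their mean $(0,I)$.

For $d=1$ this span is $\mathbb R^2$, which proves Theorem 2(a). The same observation proves Corollary 1(b). In a full exponential family the span is $\mathbb R^d\times\mathbb RI$. This gives Corollary 1(a); for its converse, take $A_\theta$ to be a subgradient at zero.

**Proof of Theorem 2(b).** Expanding the square shows that (2) differs from the ELIR by a baseline, so it is coherent.

For the converse, reparametrize so that $I=1$. Coherence and (2) are both invariant under this change. By part (a),
$$N(\mu)=\int\mu'^2/\mu+\langle h,\mu\rangle .$$
We construct the reference prior from a positive solution of a Sturm–Liouville equation. This step is classical; see Kappeler et al. (2005) for distributional potentials.

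Let $\rho\in\mathcal C$ equal one on a compact interval. Let $f$ be smooth and supported in that interval, with $\|f'\|_{L^2}$ below a small constant. Then $0\le N(\rho\pm f)\le C\pm\langle h,f\rangle$. So $h=F'$ for some $F\in L^2_{\rm loc}$.

The quadratic form
$$Q(u)=4\int u'^2-2\int Fuu'$$
equals $N(u^2)$ on $C_c^\infty$. By density, it is nonnegative on all compactly supported $H^1$ functions. With $v=4u'-Fu$, its Euler equation is the linear system
$$u'=(v+Fu)/4,\qquad v'=-F(v+Fu)/4,$$
whose coefficients are locally integrable.

A nontrivial solution has at most one zero of $u$. Otherwise the restriction of $u$ between two zeros, extended by zero, would have $Q=0$. It would then minimize $Q$ and solve the system, contradicting uniqueness for the initial value problem. Moreover $u$ changes sign at a zero, because $v\ne0$ there and $(ue^{-\int F/4})'=ve^{-\int F/4}/4$.

Take solutions that vanish at points decreasing to $\inf\Theta$ and are positive to the right. Normalize them by $u^2+v^2=1$ at a fixed point. A subsequence converges to a nontrivial solution with $u\ge0$, and hence $u>0$.

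Put $b=2u'/u$. Testing the Euler equation against $\mu/u$ gives
$$\langle h,\mu\rangle=\int(b^2\mu-2b\mu').$$
Thus $N(\mu)=\int(\mu'-b\mu)^2/\mu$, which is (2) with $\pi_{\rm ref}=u^2$. ∎

**Proof of Corollary 1(c).** Restrict to an open set on which $\psi$ can be taken as the first coordinate. Choose $\pi\in\mathcal P$ and a nonzero cutoff $\chi$ supported in $\{\pi>0\}$. Since $A_\theta\succeq0$ is nonzero, some $\xi$ with $\xi_2\ne0$ has $\int\chi^2\xi^\top A_\theta\xi>0$.

For small fixed $\varepsilon$, put
$$f_j=\varepsilon j^{-1}\partial_2\{\chi\sin(j\xi^\top\theta)\}.$$
The priors $\pi\pm f_j$ have the same first marginal as $\pi$. By (1) and (i), in which the terms linear in $f_j$ cancel,
$$N(\pi+f_j)+N(\pi-f_j)\ge\sum_\pm\int\frac{\nabla(\pi\pm f_j)^\top A_\theta\nabla(\pi\pm f_j)}{\pi\pm f_j}-C .$$
By the Riemann–Lebesgue lemma, the right side is of order $j^2$. So $N$ is not constant on priors with this marginal. ∎

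## Appendix C. Proof of Theorem 3

**Monotonicity.** If $\hat\theta$ has average risk $r$, then $(1-t)\hat\theta+ty_{n+1}$ has average risk $(1-t)^2r+t^2$. Minimizing over $t$ gives $1/r_{n+1}\ge1/r_n+1$.

**Part (a).** Put
$$v_i=\sum_j\partial_j\{(WV)_{ij}\pi\},\qquad N_W(\pi)=\int v^\top W^{-1}v/\pi .$$
This equals $\int\nabla\pi^\top VWV\nabla\pi/\pi$ plus a baseline. It is therefore coherent, with the stated $\Phi_\theta$.

Let $X=v/\pi+WV\sum_lS_{y_l}$. For any estimator with finite average risk, integration by parts in $\theta$ gives $E\{(\hat\theta-\theta)^\top X\}=1$. Also $E(X^\top W^{-1}X)=N_W+n$. The Cauchy–Schwarz inequality yields the van Trees bound $m_n\le N_W$.

For $b\in C_c^\infty(\Theta;\mathbb R^d)$, let $R_n(\theta)$ be the risk of $\bar y+b(\bar y)/n$. By Taylor's theorem, uniformly on compact sets,
$$n^2\{R_n(\theta)-1/n\}=E_\theta\{b(\bar y)^\top Wb(\bar y)+2n(\bar y-\theta)^\top Wb(\bar y)\}\longrightarrow b^\top Wb+2\sum_{i,j}(WV)_{ij}\partial_jb_i . \tag{15}$$
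Integrating against $\pi$ gives
$$\lim m_n\ge\int(2b^\top v-b^\top Wb\,\pi).$$
The supremum of the right side over $b$ is $N_W$.

**Part (b), lower bound.** We first show that (15) is uniform on $\Theta$. Let $s=\max\operatorname{supp}b$ and fix $\theta_1>s$ in $\Theta$. Choose $t>0$ with $\kappa=E_{\theta_1}e^{-t(y-s)}<1$. By monotone likelihood ratios, for $\theta\ge\theta_1$,
$$E_\theta e^{-t(y-s)}\le\kappa,\qquad E_\theta(e^{-t(y-s)}\mid y\le s)\le C .$$

The event $\bar y\le s$ requires some $y_l\le s$. The exponential Markov inequality and Chebyshev's inequality give
$$P_\theta(\bar y\le s)\le Cn\kappa^{n-1}P_\theta(y\le s)\le Cn\kappa^{n-1}V(\theta)/(\theta-s)^2 .$$
So the expectation in (15) is $O(n^2\kappa^n)$, uniformly for $\theta\ge\theta_1$. The other tail is treated in the same way.

Consequently, for every prior,
$$m_\infty:=\lim m_n\ge\sup_b\Big\{-\int(2b'+b^2/V)\,d\pi\Big\}.$$
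If $m_\infty<\infty$, rescaling $b$ gives $(\int b'd\pi)^2\le m_\infty\int b^2V^{-1}d\pi$. By the Riesz representation theorem, the distributional derivative of $\pi$ is $\varphi\pi$ for some $\varphi$ with $\int V\varphi^2d\pi\le m_\infty$. Hence $\pi$ has a locally absolutely continuous density, and $J(\pi)\le m_\infty$.

**Part (b), upper bound.** Suppose $J(\pi)<\infty$. Regard $u=\sqrt{\pi(\theta)}$ as a function of the natural parameter $\eta$, so that $J(\pi)=4\int u_\eta^2\,d\eta$.

At an infinite endpoint of the range of $\eta$, the Cauchy–Schwarz inequality gives $u^2=o(|\eta|)$. At a finite endpoint $\eta^*$, the function $u$ has a limit and $|\theta|\to\infty$ by regularity. Integrability of $\pi$ forces the limit to be zero, and then $u^2=o(|\eta-\eta^*|)$.

In both cases there are compactly supported, piecewise linear cutoffs $0\le\chi_j\le1$ with $\chi_j\to1$ and $\int(\partial_\eta\chi_j)^2u^2\,d\eta\to0$. The priors $\pi_j\propto\chi_j^2\pi$ satisfy $J(\pi_j)\to J(\pi)$, and the integration by parts in (a) applies to them. Hence
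$$r_n(\pi)\ge\Big(\int\chi_j^2\pi\Big)r_n(\pi_j)\ge\frac{\int\chi_j^2\pi}{n+J(\pi_j)}\longrightarrow\frac1{n+J(\pi)},$$
which gives $m_n\le J(\pi)$. ∎

## References

Aliprantis, C. D. and Burkinshaw, O. (2006). *Positive Operators*. Springer.

Arena, G., Waldorp, L. and Marsman, M. (2026). What is your prior worth? Effective sample size and sample size planning for Gaussian graphical models. arXiv:2606.22687.

Bloedel, A. W. and Zhong, W. (2025). The cost of optimally acquired information. arXiv:2511.05466.

Čencov, N. N. (1982). *Statistical Decision Rules and Optimal Inference*. American Mathematical Society.

Clarke, B. (1996). Implications of reference priors for prior information and for sample size. *Journal of the American Statistical Association* 91, 173–184.

Das, S., Cao, F. and Chen, Y. (2026). Measuring prior impact through effective sample size. arXiv:2612.21125.

DeGroot, M. H. (1962). Uncertainty, information, and sequential experiments. *Annals of Mathematical Statistics* 33, 404–419.

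Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 59–79.

Hébert, B. and Woodford, M. (2021). Neighborhood-based information costs. *American Economic Review* 111, 3225–3255.

Huber, P. J. (1981). *Robust Statistics*. Wiley.

Jones, D. E., Trangucci, R. N. and Chen, Y. (2022). Quantifying observed prior impact. *Bayesian Analysis* 17, 737–764.

Kappeler, T., Perry, P., Shubin, M. and Topalov, P. (2005). The Miura map on the line. *International Mathematics Research Notices* 2005, 3091–3133.

Levit, B. Y. (1980). On asymptotic minimax estimates of the second order. *Theory of Probability and Its Applications* 25, 552–568.

Morita, S., Thall, P. F. and Müller, P. (2008). Determining the effective sample size of a parametric prior. *Biometrics* 64, 595–602.

Neuenschwander, B., Weber, S., Schmidli, H. and O'Hagan, A. (2020). Predictively consistent prior effective sample sizes. *Biometrics* 76, 578–587.

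Parry, M., Dawid, A. P. and Lauritzen, S. (2012). Proper local scoring rules. *Annals of Statistics* 40, 561–592.

Pomatto, L., Strack, P. and Tamuz, O. (2023). The cost of information: the case of constant marginal costs. *American Economic Review* 113, 1360–1393.

Reimherr, M., Meng, X.-L. and Nicolae, D. L. (2021). Prior sample size extensions for assessing prior impact and prior-likelihood discordance. *Journal of the Royal Statistical Society, Series B* 83, 413–437.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Schmidli, H., Gsteiger, S., Roychoudhury, S., O'Hagan, A., Spiegelhalter, D. and Neuenschwander, B. (2014). Robust meta-analytic-predictive priors in clinical trials with historical control information. *Biometrics* 70, 1023–1032.

Wiesenfarth, M. and Calderazzo, S. (2020). Quantification of prior impact in terms of effective current sample size. *Biometrics* 76, 326–336.

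Yang, P., Zhao, Y., Nie, L., Vallejo, J. and Yuan, Y. (2023). SAM: self-adapting mixture prior to dynamically borrow information from historical data in clinical trials. *Biometrics* 79, 2857–2868.
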